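\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}

\title{Endpoint regularity for quasilinear equations\\ along their singular sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\div{\operatorname{div}}
\def\S{\mathscr{S}}
\def\G{\mathscr{G}}
\def\T{\mathscr{T}}
\def\N{\mathscr{N}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\D{\mathbb{D}}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\av}{-\hspace{-1.05em}\int}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Teixeira, a solution of a $p$-Laplace type equation with Dini-type coefficients has, at its critical points, every H\"older exponent strictly below that of the constant coefficient equation. We ask whether that exponent is itself reached. In the plane we prove that it is, for all $1<p<\infty$ and general vector fields, under a Dini condition at a single point. As a consequence we obtain a uniform estimate of the optimal Iwaniec--Manfredi order for planar $p$-harmonic functions, also with varying coefficients. This answers a question of Manfredi, Sobral, Teixeira and Urbano. In every dimension $n\ge3$ we construct a uniformly elliptic equation for which the endpoint fails. In all dimensions we bound the loss explicitly; for H\"older coefficients it is at most a power of the logarithm.
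\medskip

\noindent\textit{MSC2020:} 35J70, 35J75, 35J92, 35B65, 30C62.
\medskip

\noindent\textbf{Keywords:} Quasilinear equations, critical points, endpoint estimates, quasiregular maps.
\end{abstract}

\section{Introduction}

This article concerns the rate at which a solution of
\begin{equation}\label{eq}
 -\div\big(a(X,Du)\big)=\mu
\end{equation}
flattens at points of its singular set $\S(u):=\{X: Du(X)=0\}$. The example to keep in mind is $a(X,\xi)=\varsigma(X)|\xi|^{p-2}\xi$, with $\varsigma$ positive and Dini continuous.

\medskip

Suppose that the constant coefficient equations have $C^{1,\alpha_M}$ estimates, and that $\mu\in L^q$ with $q>n$. For $2-\frac1n<p<n$, and under a Dini condition on a power of the modulus of continuity of the coefficients, Teixeira \cite{T14} proved that
\begin{equation}\label{teix}
 u\in C^{1,\min\{\alpha_M^-,\,\frac{q-n}{(p-1)q}\}}\quad\text{at every point of }\S(u).
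\end{equation}
Here $\alpha_M^-$ stands for any number below $\alpha_M$. Ara\'ujo and Zhang \cite{AZ} obtained local estimates for H\"older coefficients, with the same restriction $\alpha<\alpha_M$, and sources vanishing at the critical point were treated in \cite{T22}. The work on the $C^{p'}$ conjecture \cite{ATU1,ATU2} also rests on a strict gap below the homogeneous exponent, and the conjecture is in fact equivalent to such a gap \cite{MWZ}. For linear equations no gap is needed, thanks to superposition; for H\"older coefficients this goes back to Bers \cite{Be}. For fully nonlinear equations, logarithmic corrections at the homogeneous endpoint were recently studied by Sobral and Teixeira \cite{ST}.

\medskip

For planar $p$-harmonic functions, Iwaniec and Manfredi \cite{IM} found the optimal order of smoothness (see also \cite{Ar}). It is $1+\alpha_p$, where
\begin{equation}\label{alphap}
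 \alpha_p:=\frac{p+\sqrt{p^2+12p-12}}{6(p-1)}.
\end{equation}
Their theorem is qualitative, and the lack of a corresponding estimate was pointed out in \cite[Remark 2.6]{DP}. For $1<p<2$, Manfredi, Sobral, Teixeira and Urbano \cite{MSTU} have just proved uniform estimates of all orders below $1+\alpha_p$. They leave the order $1+\alpha_p$ open \cite[Remark 1.2]{MSTU}. For sharp regularity of $p$-harmonic functions with $p$ near $2$, see \cite{near2}.

\medskip

Informally, we show that the possibility of removing the minus sign in \eqref{teix} depends on the dimension. In the plane, a solution inherits at a critical point the exact decay rate of the equation frozen at that point. When $n\ge3$ this principle is false, although the loss is always smaller than any power, and we give an explicit bound for it.

\medskip

Let us describe the ideas. An approximation argument loses a constant factor each time $u$ is replaced by a solution of the frozen equation. To reach the endpoint one needs a quantity that the frozen equation conserves exactly. In the plane, the inverse of the gradient map solves a linear equation, which has a two-dimensional space $\G$ of entire homeomorphic solutions. The projection of the inverse onto $\G$ is our conserved quantity. From one scale to the next, its relative change is bounded by the oscillation of the coefficients, which is summable. At scales where the gradient map is not injective, a topological argument shows that $u$ decays faster than required. When $n\ge3$ there is a new degree of freedom. A summable perturbation can tilt the plane on which a solution depends, so that the solution meets only those parts of the nonlinearity that make it grow.

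\medskip

Section \ref{s:setup} contains the hypotheses, and Section \ref{s:main} the results. Sections \ref{s:approx} and \ref{s:acc} apply in every dimension. The planar theorem is proved in Sections \ref{s:hodo} and \ref{s:plane}, and the counterexample is built in Section \ref{s:ex}.

\section{Set-up and some known tools}\label{s:setup}

We fix here the assumptions and recall the classical estimates we use. Let $n\ge2$ and $1<p<\infty$. We place the point under study at the origin and take a weak solution $u\in W^{1,p}(B_1)$ of \eqref{eq}. The \emph{frozen field} $a_0\colon\R^n\to\R^n$ is continuous, is $C^1$ away from $0$, and satisfies
\begin{equation}\label{H0}
 |a_0(\xi)|+|Da_0(\xi)||\xi|\le\Lambda|\xi|^{p-1},\qquad
 Da_0(\xi)v\cdot v\ge\lambda|\xi|^{p-2}|v|^2 .
\end{equation}
The field $a$ is a Carath\'eodory function with $|a(X,\xi)|\le\Lambda|\xi|^{p-1}$, $a(X,\xi)\cdot\xi\ge\lambda|\xi|^p$ and
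\begin{equation}\label{H1}
 |a(X,\xi)-a_0(\xi)|\le\omega(|X|)|\xi|^{p-1},\qquad \int_0^1\omega(s)\frac{ds}s<\infty,
\end{equation}
where $\omega$ is nondecreasing. No continuity in $X$ is required away from the origin. On the source we assume that, for some $M\ge0$ and $\sigma>0$,
\begin{equation}\label{H2}
 \|\mu\|_{L^n(B_r)}\le (Mr^\sigma)^{p-1},\qquad 0<r\le1.
\end{equation}
If $\mu\in L^q$ with $n<q\le\infty$, this holds with $\sigma=\frac{1-n/q}{p-1}$. The hypotheses of \cite{T14} therefore imply ours. Since $u$ need not be $C^1$, we measure its slope at the origin by
\[
 d:=\liminf_{r\to0}\ \frac1r\osc_{B_r}u .
\]
If $u$ is differentiable at $0$, then $d=2|Du(0)|$. We also set
\[
 E(r):=\Big(\av_{B_r}|Du|^p\Big)^{1/p},\qquad \N:=\|u\|_{L^p(B_1)}+M,\qquad \kappa:=\min\Big\{p-1,\frac p2\Big\}.
\]
The function $u$ is continuous. Caccioppoli's inequality and local boundedness \cite{Se} give $E(1/2)\le C\N$ and
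\begin{equation}\label{basic}
 E(r/2)\le C\Big(\frac1r\osc_{B_r}u+Mr^\sigma\Big),\qquad
 \osc_{B_{r/2}}u\le Cr\big(E(r)+Mr^\sigma\big).
\end{equation}

Solutions of $\div a_0(Dh)=0$ are called $a_0$-harmonic. For some $\beta\in(0,1)$ depending on $n,p,\lambda,\Lambda$, they satisfy
\begin{equation}\label{C1b}
 \|Dh\|_{C^{0,\beta}(B_{7/8})}\le C\|Dh\|_{L^p(B_1)}.
\end{equation}
Such an estimate also holds for fields that satisfy \eqref{H0} for each $X$ and are H\"older continuous in $X$; see \cite{DiB,To,Li}. On the open set $\{Dh\ne0\}$, difference quotients show that an $a_0$-harmonic $h$ is in $W^{2,2}_{\rm loc}$ and that its derivatives solve the linearized equation.

We call $\alpha>0$ \emph{admissible} for $a_0$ if there is $L\ge1$ such that every $a_0$-harmonic function in a ball $B_R$ satisfies
\begin{equation}\label{adm}
 \sup_{B_r}|Dh|\le L\Big(|Dh(0)|+\Big(\frac rR\Big)^{\alpha}\sup_{B_R}|Dh|\Big),\qquad 0<r\le R .
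\end{equation}
An interior $C^{1,\alpha}$ estimate implies \eqref{adm}. So $\beta$ is admissible, and so is the exponent $\alpha_M$ in \eqref{teix}. A particular field may have larger admissible exponents, and $\alpha>1$ is allowed.

Constants are \emph{universal} if they depend only on $n,p,\lambda,\Lambda,\omega,\sigma,\alpha,L$. We write $x\approx y$ if $x/y$ lies between two positive universal constants. The function $u(rX)/(rs)$ solves an equation of the same type, with frozen field $s^{1-p}a_0(s\xi)$. The numbers $\lambda,\Lambda,\alpha,L$ are unchanged, while $\omega$, $M$, $d$ become $\omega(r\,\cdot)$, $Mr^\sigma/s$, $d/s$. All normalizations below refer to this scaling.

\section{Main results and some consequences}\label{s:main}

We begin with a special case, which settles the question of \cite{MSTU} when $\varsigma\equiv1$.

\begin{corollary}\label{cor}
Let $n=2$ and $1<p<\infty$. Write $\alpha_p=k+\gamma$, with $k\ge0$ an integer and $0<\gamma\le1$. Let $\varsigma\ge\lambda>0$ belong to $C^{k,\gamma}(\overline B_1)$ if $\gamma<1$, and to $C^{k+2}(\overline B_1)$ if $\gamma=1$. Then every weak solution of $\div(\varsigma|Du|^{p-2}Du)=0$ in $B_1$ satisfies
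\[
 \|u\|_{C^{k+1,\gamma}(B_{1/2})}\le C\|u\|_{L^p(B_1)},
\]
where $C$ depends only on $p$, $\lambda$ and the norm of $\varsigma$.
\end{corollary}

The order cannot be raised, since there are $p$-harmonic functions homogeneous of degree $1+\alpha_p$ \cite{Ar,IM} (for $p=2$ these are polynomials, and only the decay rate is optimal). The Corollary follows from our main result.

\begin{theorem}\label{main}
Let $n=2$, and let $u$ solve \eqref{eq} under \eqref{H0}--\eqref{H2}. Assume that $\alpha$ is admissible for $a_0$, or else that $a_0$ is a multiple of $|\xi|^{p-2}\xi$ and $\alpha=\alpha_p$. If $\sigma\ne\alpha$, then, with $C$ universal,
\[
 \sup_{B_r}|u-u(0)|\le C\,d\,r+C\,\N\, r^{1+\min\{\alpha,\sigma\}},\qquad 0<r\le\tfrac14 .
\]
If $\sigma=\alpha$, the same holds with the last term multiplied by $(\log\frac1r)^{1/\kappa}$.
\end{theorem}

In the plane, then, $\alpha_M^-$ can be replaced by $\alpha_M$ in \eqref{teix} unless the two competing exponents coincide. In that case the logarithm can occur, as $X_1X_2\log|X|$ has bounded Laplacian. The Dini condition cannot be weakened either. Given a modulus of continuity $\omega$ that is not Dini, let $\ell(r)=\exp(c\int_r^1\omega(s)\,ds/s)$ with $c>0$ small. Then $\ell(|X|)^2X_1X_2$ is the pull-back of a harmonic function by $X\mapsto\ell(|X|)X$. It solves a linear equation whose matrix has eigenvalues $(1-c\,\omega(|X|))^{\pm1}$. It has a critical point at $0$, and it is not $O(|X|^2)$.

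In arbitrary dimension we have the following sharpening of \eqref{teix}.

\begin{theorem}\label{alln}
Let $n\ge2$, let $u$ solve \eqref{eq} under \eqref{H0}--\eqref{H2}, and let $\alpha$ be admissible for $a_0$. If $d=0$, then for $0<r\le\frac14$
\[
 \sup_{B_r}|u-u(0)|\le C\,\N\cdot
 \begin{cases}
 r^{1+\sigma} & \text{if }\sigma<\alpha,\\[2pt]
 r^{1+\alpha}\exp\Big(C\dfrac{\log(1/r)}{\log\log(1/r)}\Big) & \text{if }\sigma\ge\alpha,\\[8pt]
 r^{1+\alpha}\big(\log\frac1r\big)^{C} & \text{if $\sigma>\alpha$ and $\omega$ is a H\"older modulus,}
 \end{cases}
\]
with $C$ universal.
\end{theorem}

Under the Dini condition, some loss is unavoidable outside the plane.

\begin{theorem}\label{counter}
Let $n\ge3$, $p=2$ and $\epsilon_*>0$. There is a field $a(X,\xi)=a_0(\xi)+\mathcal B(X)\xi$, with $|\partial_\xi a-I|\le\epsilon_*$, such that:
\begin{enumerate}
\item[(i)] $a_0$ satisfies \eqref{H0}, and all $a_0$-harmonic functions obey $\|D^2h\|_{L^\infty(B_{1/2})}\le C\|Dh\|_{L^\infty(B_1)}$;
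\item[(ii)] the matrix $\mathcal B$ is Dini continuous on $\R^n$, and $\mathcal B(0)=0$;
\item[(iii)] some $C^1$ solution of $\div a(X,Du)=0$ in $B_1$ has $Du(0)=0$ and $\limsup_{r\to0}r^{-2}\osc_{B_r}u=\infty$.
\end{enumerate}
\end{theorem}

Thus the statement of Theorem \ref{main} is true only for $n=2$. The example concerns the exponent of one particular frozen field. For $n\ge3$ we do not decide whether the endpoint is reached for the $p$-Laplacian, for H\"older coefficients, or for the worst exponent of the whole class \eqref{H0}.

\section{Approximation at singular points}\label{s:approx}

The purpose of this Section is a quantitative form of the approximation lemma of \cite{T14}. Let $V(\xi)=|\xi|^{\frac{p-2}2}\xi$, and recall that
\begin{equation}\label{V}
 |V(\xi)-V(\xi')|^2\approx(|\xi|+|\xi'|)^{p-2}|\xi-\xi'|^2\le C\big(a_0(\xi)-a_0(\xi')\big)\cdot(\xi-\xi').
\end{equation}
Let $h_r\in u+W^{1,p}_0(B_r)$ be $a_0$-harmonic. Testing its equation with $u-h_r$ gives $\|Dh_r\|_{L^p(B_r)}\le C\|Du\|_{L^p(B_r)}$. When $E(r)>0$, put
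\[
 \varepsilon(r):=\omega(r)+\Big(\frac{Mr^\sigma}{E(r)}\Big)^{\kappa}.
\]

\begin{lemma}\label{comp}
With $\gamma=\min\{1,2/p\}$,
\[
 \av_{B_r}|V(Du)-V(Dh_r)|^2\le C\varepsilon(r)^2E(r)^p,\qquad
 \Big(\av_{B_r}|Du-Dh_r|^p\Big)^{1/p}\le C\varepsilon(r)^{\gamma}E(r).
\]
\end{lemma}

\begin{proof}
Normalize $r=E(r)=1$, write $h=h_1$, and let $I=\|V(Du)-V(Dh)\|_{L^2(B_1)}$. By \eqref{V}, and H\"older's inequality if $p<2$, we have $\|Du-Dh\|_{L^p}\le CI^\gamma$. Test both equations with $u-h$. Using Cauchy--Schwarz and the embedding $W^{1,1}_0\subset L^{n/(n-1)}$, we get
\[
 I^2\le C\omega(1)\int|Du|^{p-1}|Du-Dh|+C\int|\mu||u-h|\le C\omega(1)I+CM^{p-1}I^\gamma .
\]
Since $\kappa=(p-1)/(2-\gamma)$, it follows that $I\le C\varepsilon(1)$.
\end{proof}

Next we show that a solution which is close to a nonconstant affine function has $d>0$. The argument is the familiar linearization in the nondegenerate regime; compare \cite{KM}.

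\begin{lemma}\label{trap}
There are universal $\varepsilon_1>0$ and $r_0\in(0,\frac12]$ with the following property. If $r\le r_0$, $e\in\R^n\setminus\{0\}$, $Mr^\sigma\le\varepsilon_1|e|$ and
\[
 \av_{B_r}|V(Du)-V(e)|^2\le\varepsilon_1^2|e|^p,
\]
then $|e|\le Cd$.
\end{lemma}

\begin{proof}
Take $r_0$ with $\omega(r_0)+\int_0^{r_0}\omega(s)\,ds/s\le\varepsilon_1$, and normalize $r=|e|=1$. Let $m_\rho$ be the mean of $V(Du)$ on $B_\rho$, and $\phi(\rho)^2$ the mean of $|V(Du)-m_\rho|^2$. Write $\epsilon_\rho=\omega(\rho)+(M\rho^\sigma)^\kappa$.

Suppose that $\frac12\le|m_\rho|\le2$ and that $\phi(\rho)+\epsilon_\rho$ is below a small universal threshold. Then $E(\rho)\approx1$. By Lemma \ref{comp}, $V(Dh_\rho)$ is within $C(\phi(\rho)+\epsilon_\rho)$ of $m_\rho=:V(e')$ in quadratic mean. By \eqref{C1b}, this forces $|Dh_\rho-e'|\le|e'|/2$ in $B_{\rho/2}$. On this range $V$ is bi-Lipschitz, and the components of $Dh_\rho-e'$ solve a uniformly elliptic linear equation. De Giorgi's estimate gives a universal $\beta'>0$ such that, for $\tau\le\frac14$,
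\[
 \osc_{B_{\tau\rho}}V(Dh_\rho)\le C\tau^{\beta'}(\phi(\rho)+\epsilon_\rho).
\]
Fix $\tau$ small and use Lemma \ref{comp} once more. We obtain
\[
 \phi(\tau\rho)\le\tfrac12\phi(\rho)+C\epsilon_\rho,\qquad |m_{\tau\rho}-m_\rho|\le C\phi(\rho).
\]
The quantities $\phi(1)$, $|m_1-V(e)|$ and $\sum_j\epsilon_{\tau^j}$ tend to $0$ with $\varepsilon_1$. For small $\varepsilon_1$, induction therefore shows that the suppositions hold at every $\rho=\tau^j$. Hence $E(\rho)\ge c$ for all $\rho\le1$, and \eqref{basic} gives $d\ge c$.
\end{proof}

\begin{lemma}\label{step}
There is a universal $b\in(0,1/\kappa]$ such that, if $r\le r_0$ and $E(r)>0$,
\begin{equation}\label{centre}
 |Dh_r(0)|\le Cd+C\varepsilon(r)^bE(r).
\end{equation}
If $\alpha$ is admissible, then for $0<\theta\le1$
\begin{equation}\label{onestep}
 E(\theta r)\le Cd+C\big(\theta^\alpha+\theta^{-n/p}\varepsilon(r)^b\big)E(r).
\end{equation}
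\end{lemma}

\begin{proof}
Normalize $r=E(r)=1$. Both claims are trivial if $\varepsilon:=\varepsilon(1)>1$, so let $\varepsilon\le1$. Put $e=Dh_1(0)$ and $t=|e|\le C$, and assume $t>0$. By \eqref{C1b}, $|V(Dh_1)-V(e)|\le\frac12\varepsilon_1t^{p/2}$ in $B_\rho$ for $\rho=ct^{1/\beta}$. By Lemma \ref{comp}, the quadratic mean of $V(Du)-V(Dh_1)$ on $B_\rho$ is at most $C\rho^{-n/2}\varepsilon$. If this number is at most $\frac12\varepsilon_1t^{p/2}$, and if $\varepsilon^{1/\kappa}\le\varepsilon_1t$, then Lemma \ref{trap} applies in $B_\rho$ and gives $t\le Cd$. If either condition fails, then $t\le C\varepsilon^b$ for a small universal $b$. This proves \eqref{centre}.

For $\theta\le\frac12$, \eqref{onestep} follows from \eqref{adm} for $h_1$ in $B_{1/2}$, together with \eqref{C1b}, \eqref{centre} and Lemma \ref{comp}. For $\theta>\frac12$ it is trivial.
\end{proof}

\section{Iteration along accelerating radii}\label{s:acc}

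We now prove Theorem \ref{alln}. Each use of \eqref{onestep} costs a constant, so we take steps as long as the error term allows. Normalize $\N=1$. Since $d=0$ and $b\kappa\le1$, for $r\le r_0$ and any positive $H\ge E(r)$ we have
\begin{equation}\label{stepH}
 E(\theta r)\le C_1\Big(\theta^\alpha+\theta^{-n/p}\big[\omega(r)+(r^\sigma/H)^\kappa\big]^b\Big)H .
\end{equation}
By \eqref{basic}, it suffices to bound $E(r)$ for $r\le r_0$.

Let $\sigma<\alpha$. Fix $\theta$ with $2C_1\theta^\alpha\le\theta^\sigma$. If $r_0$ is small and $A$ is large, \eqref{stepH} shows that $E(r)\le Ar^\sigma$ implies $E(\theta r)\le A(\theta r)^\sigma$. The first bound follows by induction.

Let $\sigma\ge\alpha$, and put $c_0=b/(\alpha+n/p)$. Suppose that the radii $r_{k+1}=\theta_kr_k$ satisfy
\begin{equation}\label{radii}
 \omega(r_k)+2^{-k\kappa}r_k^{\kappa(\sigma-\alpha)}\le C\theta_k^{1/c_0}.
\end{equation}
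Apply \eqref{stepH} at $r_k$, with $\theta\in[\theta_k,1]$ and $H=AC_2^kr_k^\alpha$, where $A\ge1$ and $C_2\ge2$ are large and universal. By induction,
\[
 E(r)\le AC_2^{k+1}r^\alpha\qquad\text{for } r_{k+1}\le r\le r_k .
\]
Since $\omega$ is monotone and Dini, $\omega(r)\le C/\log(1/r)$. Thus $\theta_k=(k+2)^{-c_0}$ satisfies \eqref{radii}. With this choice, $r\le\min\{r_k,\frac14\}$ implies $k\le C\log(1/r)/\log\log(1/r)$, which is the second bound. If $\omega$ is H\"older and $\sigma>\alpha$, the left side of \eqref{radii} is at most $Cr_k^{c}$ for some $c>0$. We may then take $\theta_k=r_k^{cc_0}$, and $k\le C\log\log(1/r)$. This is the third bound. \qed

\section{The hodograph equation}\label{s:hodo}

In this Section and the next, $n=2$ and $\R^2=\C$. A continuous map $H\in W^{1,2}_{\rm loc}$ is $K$-quasiregular if $|H_{\bar z}|\le\frac{K-1}{K+1}|H_z|$ almost everywhere. We use the following facts, for which we refer to \cite[Chapters 3, 5 and 16]{AIM}.

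\begin{itemize}
\item[(Q1)] Such a map is a holomorphic function of a quasiconformal homeomorphism. Hence the open mapping theorem, the maximum principle and Rouch\'e's theorem hold. Under composition, the constants $K$ multiply.
\item[(Q2)] There is a homeomorphism $\eta$ of $[0,\infty)$, depending only on $K$, such that if $H$ is injective in $B_{2R}$, then $|H(x)-H(w)|\le\eta(t)|H(z)-H(w)|$ for all $x,z,w\in\overline B_R$ with $|x-w|\le t|z-w|$.
\item[(Q3)] The components of $H$ solve uniformly elliptic equations in divergence form. In particular, $\sup_{B_{1/2}}|H|+\|DH\|_{L^2(B_{1/2})}\le C(K)\|H\|_{L^1(B_{3/4})}$.
\end{itemize}

The quasiregularity of the gradient and the hodograph transform are classical for the $p$-Laplacian \cite{BI,IM}. We recall them for a general field. Let $(s_{ij})$ be the symmetric part of $Da_0(\bar\zeta)$, and set
\[
 \nu(\zeta)=\frac{s_{11}-s_{22}+2is_{12}}{s_{11}+s_{22}},\qquad\text{so that}\quad |\nu|\le\frac{K-1}{K+1},\quad K=\frac\Lambda\lambda .
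\]
Let $h$ be $a_0$-harmonic and $f=h_x-ih_y$. On $\{f\neq0\}$ the equation reads $f_{\bar z}+\operatorname{Re}(\nu(f)f_z)=0$. Let $\chi$ be a quasiconformal homeomorphism with the same Beltrami coefficient as $f$ on that set. Then $f\circ\chi^{-1}$ is continuous, and holomorphic off its zeros, so it is holomorphic by Rad\'o's theorem. Thus $f$ is $K$-quasiregular. Every local inverse $F$ of $f$ solves the $\R$-linear equation
\begin{equation}\label{L}
 F_{\bar\zeta}=\operatorname{Re}\big(\overline{\nu(\zeta)}\,F_\zeta\big),
\end{equation}
and all solutions of \eqref{L} are $K$-quasiregular. We write $\D_s=\{|\zeta|<s\}$ and
\[
 \|F\|_s:=\max_{|\zeta|\le s}|F(\zeta)-F(0)| .
\]
If $F$ is injective in $\D_{2s}$, then (Q2) gives
\begin{equation}\label{minmax}
 \|F\|_s\le\eta(1)\min_{|\zeta|=s}|F(\zeta)-F(0)| .
\end{equation}

The space in the next Lemma is a linear family of quasiconformal maps, a well-known object; see \cite{AN,AIM,AJ}. The exponent $\alpha$ enters the proof of Theorem \ref{main} only through \eqref{growth}.

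\begin{lemma}\label{family}
Under the hypotheses of Theorem \ref{main}, there is a two-dimensional real space $\G$ of solutions of \eqref{L} in $\C$, vanishing at $0$, whose nonzero elements are homeomorphisms of $\C$ and satisfy
\begin{equation}\label{growth}
 S^{-1/\alpha}\|G\|_S\le Cs^{-1/\alpha}\|G\|_s,\qquad 0<s\le S .
\end{equation}
\end{lemma}

\begin{proof}
For the $p$-Laplacian, $\nu=\frac{p-2}p\bar\zeta/\zeta$. The map $G(\zeta)=(w_x+iw_y)(\bar\zeta)$ solves \eqref{L} when, in polar coordinates, $w_{\rho\rho}+(p-1)(w_\rho/\rho+w_{\phi\phi}/\rho^2)=0$. This holds for $w=c\rho^m\cos(2\phi+\phi_0)$ with $m=1+1/\alpha_p$, since $m^2+(p-2)m=4(p-1)$. The resulting maps form a two-dimensional space and are homogeneous of degree $1/\alpha_p$. For $c\neq0$ they vanish only at $0$ and have winding number one, so they are homeomorphisms by (Q1).

Now let $\alpha$ be admissible for a general $a_0$. First replace $\nu$ by $\nu_R=\nu\mathbf 1_{\D_R}$. Let $\mathcal C$ and $\mathcal S$ be the Cauchy and Beurling transforms. For $w\in\C$, the equation $\phi=\operatorname{Re}(\bar\nu_R(w+\mathcal S\phi))$ is uniquely solvable in $L^m$, by contraction, if $m>2$ is close to $2$. The solution $G=w\zeta+\mathcal C\phi-\mathcal C\phi(0)$ is $\R$-linear in $w$ and equals $w\zeta+O(1)$ at infinity. By (Q1) it is a homeomorphism when $w\ne0$. Hence $w\mapsto G(1)$ is an isomorphism, and we can choose a basis with values $1$ and $i$ at $\zeta=1$. Let $R\to\infty$ along a subsequence. By compactness of normalized $K$-quasiconformal maps, each nontrivial combination of the basis converges to a homeomorphic solution of \eqref{L}. This defines $\G$.

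Let $0\ne G\in\G$ and $g=G^{-1}$. Then $g_{\bar z}=-\operatorname{Re}(\nu(g)g_z)$ is real, so $g=h_x-ih_y$ for some $h\in C^1(\C)$. This $h$ is $a_0$-harmonic off the origin. It is so across the origin too, because $a_0(Dh)$ is locally bounded. Put $r=\|G\|_s$ and $R=\min_{|\zeta|=S}|G|$. Then $|g|\le S$ in $B_R$ and $\sup_{B_r}|g|\ge s$. If $r\le R$, \eqref{adm} gives $s\le L(r/R)^\alpha S$, and this inequality is trivial if $r>R$. Now \eqref{growth} follows from \eqref{minmax}.
\end{proof}

Fix $\zeta_*\ne0$. If $F$ is defined at $0$ and $\zeta_*$, let $\Pi F$ be the unique element of $\G$ with $\Pi F(\zeta_*)=F(\zeta_*)-F(0)$. The map $\Pi$ is linear, and its bounds do not depend on $\zeta_*$:

\begin{lemma}\label{proj}
Let $F$ solve \eqref{L} in $\D_{2s}$, with $s>|\zeta_*|$. Then $\|\Pi F\|_s\le\eta(1)\|F\|_s$. If $F$ is injective, then also $\|F\|_s\le\eta(1)\|\Pi F\|_s$.
\end{lemma}

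\begin{proof}
Suppose that one of the inequalities fails. By \eqref{minmax}, one of the maps $\Pi F$ and $F-F(0)$ is injective and strictly larger in modulus than the other on $\partial\D_s$. By Rouch\'e's theorem, their difference has exactly one zero in $\D_s$. But it vanishes at $0$ and at $\zeta_*$.
\end{proof}

The last Lemma of this Section turns a failure of injectivity into extra decay.

\begin{lemma}\label{sep}
Let $W\colon B_1\to\C$ satisfy $|W|\le1$, and suppose that $H_t(z)=tz-W(z)$ is $K'$-quasiregular for every $t\ge0$. If $W$ is not injective in $B_\rho$, $\rho\le1$, then
\[
 \osc_{B_\rho}W\le C\rho^{1+\gamma},
\]
where $C$ and $\gamma>0$ depend only on $K'$.
\end{lemma}

\begin{proof}
We may assume $\rho\le\frac1{16}$. Let $W(z_1)=W(z_2)$ with $z_1\ne z_2$ in $B_\rho$. For $r\ge\rho$, put
\[
 T(r)=\sup\{t\ge0: H_t\text{ is not injective in }B_r\}.
\]
If $t>8$, $w\in B_{1/2}$ and $|z|=\frac34$, then $t|z-w|>|W(z)-W(w)|$. So $T(\frac12)\le8$ by Rouch\'e's theorem.

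Let $8\rho\le r\le\frac12$ and $t>T(r)$. The quasiregular map
\[
 W-W(z_1)=t(z-z_1)-\big(H_t-H_t(z_1)\big)
\]
has two zeros in $B_{r/2}$, while each of the two terms on the right is injective there and vanishes at $z_1$. Hence neither term is strictly larger in modulus than the other on all of $\partial B_{r/2}$. By connectedness, $|H_t(z)-H_t(z_1)|=t|z-z_1|$ at some point of this circle. By (Q2), $\osc_{B_{r/2}}H_t\approx tr$, and
\[
 |H_t(z)-H_t(w)|\ge2c\,t|z-w|\qquad\text{for } |z|=r/2,\ w\in B_{r/8},
\]
with $c=c(K')\in(0,1)$. By Rouch\'e's theorem, $H_{t'}$ is injective in $B_{r/8}$ for all $t'\in[(1-c)t,t]$. Since $t>T(r)$ was arbitrary,
\[
 T(r/8)\le(1-c)T(r),\qquad \osc_{B_{r/2}}W\le CrT(r).
\]
Iterate the first inequality from $r=\frac12$ until $8\rho\le r<64\rho$, and then use the second.
\end{proof}

\section{Conclusion of the proof in the plane}\label{s:plane}

We now prove Theorem \ref{main} and Corollary \ref{cor}. Let $f_r=(h_r)_x-i(h_r)_y$. We shall fix universal constants $\theta\le\frac18$, then $\delta\le\theta^\alpha$, and then $\varepsilon_0$. A radius $r\le r_0$ with $E(r)>0$ is called
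\begin{itemize}
\item \emph{quiet} if $\varepsilon(r)+d/E(r)\le\varepsilon_0$;
\item \emph{simple} if $f_r$ is injective in $B_{2\theta r}$ and $E(\theta r)\ge\delta E(r)$.
\end{itemize}
For simple $r$, let $F_r$ be the inverse of $f_r|_{B_{2\theta r}}$. We write $o(1)$ for quantities that tend to zero with $\varepsilon_0$, uniformly in $u$ and $r$, when $\theta$ and $\delta$ are fixed. By \eqref{centre}, $f_r(0)=o(1)E(r)$ at quiet radii.

\begin{lemma}\label{nonsimple}
If $\theta$, and then $\varepsilon_0$, are small enough, every quiet $r$ satisfies $E(\theta r)\le E(r)$. If $r$ is quiet and not simple, then $E(\theta r)\le\theta^\alpha E(r)$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{onestep} with the admissible exponent $\beta$. For the second, since $\delta\le\theta^\alpha$, we may assume that $f=f_r$ is not injective in $B_{2\theta r}$. Normalize $r=E(r)=1$, so that $|f|\le C_0$ in $B_{1/2}$. Choose $G\in\G$ with $\|G\|_{C_0}=1$, and let $W=G\circ f$.

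If $f$ is not constant, then off its discrete branch set we have locally $tz-W=(tF-G)\circ f$, where $F$ is a local inverse of $f$. Since $tF-G$ solves \eqref{L}, the map $tz-W$ is $K^2$-quasiregular. This is also true if $f$ is constant. Moreover, $W(0)=o(1)$ by (Q2). Lemma \ref{sep}, applied in $B_{1/2}$, gives $|W|\le C\theta^{1+\gamma}+o(1)$ on $\overline B_\theta$.

Let $s=\max_{\overline B_\theta}|f|$. By \eqref{growth} and \eqref{minmax},
\[
 s^{1/\alpha}\le C\|G\|_s\le C\max_{\overline B_\theta}|W|\le C\theta^{1+\gamma}+o(1).
\]
By Lemma \ref{comp}, $E(\theta)\le C\theta^{\alpha(1+\gamma)}+o(1)$, with $C$ independent of $\theta$. This is at most $\theta^\alpha$ if $\theta$, and then $\varepsilon_0$, are small.
\end{proof}

From now on $\theta$ is fixed.

\begin{lemma}\label{simple}
There are universal $\delta\le\theta^\alpha$ and $c_1>0$ such that the following holds for small $\varepsilon_0$. Let $r$ be quiet and simple, and put $s=c_1E(\theta r)$. Then $\theta r$ is simple, $F_r$ and $F_{\theta r}$ are defined in $\D_{4s}$, and
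\[
 \|F_r\|_s\approx r,\qquad \|F_r-F_{\theta r}\|_s\le C\varepsilon(r)\,r,
\]
with constants independent of $\varepsilon_0$.
\end{lemma}

\begin{proof}
Normalize $\theta r=E(\theta r)=1$, and write $f=f_r$, $g=f_{\theta r}$, $\varepsilon=\varepsilon(r)$. Then $f$ is injective in $B_2$, $E(r)\le1/\delta$, and $\varepsilon(\theta r)\le\delta^{-\kappa}\varepsilon$. By Lemma \ref{comp}, both $f$ and $g$ are within $o(1)$ of $u_x-iu_y$ in $L^p(B_1)$, and
\begin{equation}\label{fg}
 \|V(f)-V(g)\|_{L^2(B_1)}\le C(\delta)\,\varepsilon .
\end{equation}
By \eqref{C1b}, $f$ and $g$ are bounded in $C^{0,\beta}(B_{7/8})$. Hence $f-g=o(1)$ uniformly on $\overline B_{3/4}$.

\emph{Simplicity persists.} The $L^p$ mean of $f$ on $B_1$ is $1+o(1)$, and $f(0)=o(1)$. So $\osc_{B_1}f\ge\frac12$, and (Q2) yields
\[
 |f(z)-f(w)|\ge c(t):=\frac1{4\eta(2/t)}\qquad\text{for } z,w\in\overline B_1,\ |z-w|\ge t .
\]
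The function $c(t)$ does not depend on $\delta$. For $w\in B_{1/2}$, compare $g-g(w)$ with $f-f(w)$ on $\partial B_{3/4}$. Rouch\'e's theorem shows that $g$ is injective in $B_{1/2}$. Also, $|f|\ge c(\theta/2)-o(1)$ in $B_\theta\setminus B_{\theta/2}$, so $E(\theta)\ge\frac12c(\theta/2)$. We fix $\delta=\min\{\theta^\alpha,\frac12c(\theta/2)\}$, and then $\theta r$ is simple.

\emph{Size of the inverses.} Take $s=c_1=c(\theta)/8$. Both $|f|$ and $|g|$ exceed $4s$ on $\partial B_\theta$ and are less than $4s$ at $0$. Hence $f(B_\theta)$ and $g(B_\theta)$ contain $\D_{4s}$. So $F_r$ and $F_{\theta r}$ map $\D_{4s}$ into $B_\theta$. This gives $\|F_r\|_s\le2\theta$, and the H\"older bound on $f$ gives $s\le C\|F_r\|_s^\beta$.

\emph{The difference.} Let $\mathbb A=\{s/2<|\zeta|<2s\}$, and let $\psi\in C_c^\infty(\mathbb A)$ be real with $|\psi|\le1$. Let $\chi\in C_c^\infty(B_{1/2})$ be real and equal on $B_\theta$ to the coordinate $X_i$. Put $\Phi_t=f+t(g-f)$, viewed as a map into $\R^2$. For smooth maps, Piola's identity gives
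\[
 \partial_t\big[\psi(\Phi_t)\det D\Phi_t\big]=\div\big[\psi(\Phi_t)\operatorname{adj}(D\Phi_t)(g-f)\big].
\]
Multiply by $\chi$ and integrate in $X$ and $t$. By mollification, the resulting identity holds for continuous $W^{1,2}$ maps. Changing variables at $t=0$ and $t=1$, we find
\[
 \int_{\mathbb A}\psi\,(F_{\theta r}-F_r)_i=-\int_0^1\!\!\int_{B_{1/2}}\psi(\Phi_t)\,D\chi\cdot\operatorname{adj}(D\Phi_t)(g-f)\,dX\,dt .
\]
Where $\psi(\Phi_t)\ne0$ we have $|f|+|g|\approx1$, and hence $|f-g|\le C|V(f)-V(g)|$. By (Q3), $\|D\Phi_t\|_{L^2(B_{1/2})}\le C$. So \eqref{fg} bounds the right side by $C\varepsilon$, and therefore $\|F_r-F_{\theta r}\|_{L^1(\mathbb A)}\le C\varepsilon$. The difference $F_r-F_{\theta r}$ solves \eqref{L}. By (Q3) it is bounded by $C\varepsilon$ on $\partial\D_s$, and by the maximum principle in all of $\D_s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
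Reduce $r_0$ so that $\omega(r_0)\le\varepsilon_0/3$, and put
\[
 r_j=\theta^jr_0,\qquad N_j=\big(r_j^{-\alpha}E(r_j)\big)^\kappa,\qquad m_j=\big(Mr_j^{\sigma-\alpha}\big)^\kappa .
\]
Then $\varepsilon(r_j)=\omega(r_j)+m_j/N_j$, and always $N_{j+1}\le CN_j$. Fix $k$. We claim that
\begin{equation}\label{claim}
 N_k\le C\Sigma,\qquad \Sigma:=N_0+\big(d\,r_k^{-\alpha}\big)^\kappa+\sum_{j\le k}m_j .
\end{equation}
If $j\le k$ and $r_j$ is not quiet, then $N_j\le C\Sigma$ by definition. We may thus assume that $r_k$ is quiet. Let $i$ be the least index such that $r_i,\dots,r_k$ are all quiet. Either $i=0$ or $r_{i-1}$ is not quiet, so $N_i\le C\Sigma$. By Lemma \ref{nonsimple}, $N_{j+1}\le N_j$ as long as $r_j$ is quiet and not simple. This proves \eqref{claim} unless there is a first simple radius $r_l$ with $i\le l\le k$. In that case $N_l\le C\Sigma$, and $r_l,\dots,r_k$ are all simple by Lemma \ref{simple}.

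For $l\le j\le k$, let $s_j=c_1E(r_{j+1})$. These numbers are nonincreasing, and $s_j\approx E(r_j)$. Choose $0<|\zeta_*|<s_k$, and define
\[
 G_j=\Pi F_{r_j},\qquad [G]_j=\sup_{S\ge s_j}S^{-1/\alpha}\|G\|_S,\qquad y_j=[G_j]_j .
\]
The norms $[\,\cdot\,]_j$ on $\G$ are nondecreasing in $j$, and $[G]_j\approx s_j^{-1/\alpha}\|G\|_{s_j}$ by \eqref{growth}. Lemmas \ref{proj} and \ref{simple} give
\[
 y_j\approx r_jE(r_j)^{-1/\alpha}=N_j^{-1/(\alpha\kappa)},\qquad [G_{j+1}-G_j]_j\le C\varepsilon(r_j)\,y_j\quad(j<k).
\]
Consequently
\[
 y_{j+1}\ge[G_{j+1}]_j\ge\big(1-C\varepsilon(r_j)\big)y_j .
\]
We may assume $C\varepsilon_0\le\frac12$. Then $Y_j=y_j^{-\alpha\kappa}\approx N_j$ satisfies
\[
 Y_{j+1}\le\big(1+C\varepsilon(r_j)\big)Y_j\le\big(1+C\omega(r_j)\big)Y_j+Cm_j .
\]
Since $\sum_j\omega(r_j)\le C$, we get $Y_k\le C(Y_l+\sum_{j\le k}m_j)$, which proves \eqref{claim}.

The sum $\sum_{j\le k}m_j$ is at most $CM^\kappa$ if $\sigma>\alpha$, at most $Cm_k$ if $\sigma<\alpha$, and equal to $(k+1)M^\kappa$ if $\sigma=\alpha$. Also $N_0\le C\N^\kappa$, and $E(r)\le CE(r_k)$ for $r_{k+1}\le r\le r_k$. The Theorem now follows from \eqref{basic}.
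\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We separate degenerate and nondegenerate radii, as in \cite{ATU1,AZ}. Normalize $\|u\|_{L^p(B_1)}=1$ and write $\alpha=\alpha_p$. By the H\"older gradient estimate, $u\in C^1$ and $|u|+|Du|\le C$ in $B_{1/2}$. Let $X\in B_{1/2}$ with $t=|Du(X)|>0$, and let $r=c\,t^{1/\alpha}\le\frac18$. Apply Theorem \ref{main} in $B_{1/2}(X)$, with $M=0$, $\sigma=\alpha+1$ and $d=2t$. It shows that
\[
 v(Y)=\frac{u(X+rY)-u(X)}{rt}
\]
is bounded by $C$ in $B_1$. Since $|Dv(0)|=1$, the H\"older gradient estimate gives $|Dv-Dv(0)|\le\frac12$ in a ball of fixed radius. There the equation is uniformly elliptic and smooth in the gradient, so classical Schauder theory applies. Scaling back, we find $\rho(X)=c'|Du(X)|^{1/\alpha}$ such that $Du\ne0$ in $B_{\rho(X)}(X)$ and
\[
 |D^{j+1}u(X)|\le C\rho(X)^{\alpha-j}\quad(0\le j\le k),\qquad [D^{k+1}u]_{C^{0,\gamma}(B_{\rho(X)}(X))}\le C .
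\]
We have $\rho(X)\le\operatorname{dist}(X,\S(u))$ and $\alpha>k$. By induction on $j\le k$, the derivative $D^{j+1}u$ therefore exists and vanishes on $\S(u)\cap B_{1/2}$, where we set $\rho=0$. Let $X,Y\in B_{1/2}$. If $|X-Y|<\max\{\rho(X),\rho(Y)\}$, the second bound gives $|D^{k+1}u(X)-D^{k+1}u(Y)|\le C|X-Y|^\gamma$. Otherwise the first bound gives the same conclusion.
\end{proof}

\section{Failure of the endpoint in higher dimensions}\label{s:ex}

This final Section contains the proof of Theorem \ref{counter}. For a small, slowly varying perturbation of the Laplacian, the averaged Hessian of a solution follows an ordinary differential equation in $\log r$. Reductions of this kind for linear equations appear in \cite{MM}. Matrices carry the operator norm.

\subsection*{Averaging}

For a $C^1$ function $u$, let $U(r)=\sup_{B_r}|Du|$ and $Q(r)=U(r)/r$. We consider functions with $U(R)<\infty$ and
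\begin{equation}\label{class}
 \div(Du+g)=0,\quad |g|\le\epsilon|Du|\ \text{ in }B_R,\qquad [Du]_{C^{0,\beta}(B_{r/2})}\le Cr^{-\beta}U(r)\quad(r\le R),
\end{equation}
where $C$ and $\beta$ are fixed and $\epsilon$ is small. Let $\varphi\in C_c^\infty(B_1)$ be a radial mollifier, $\varphi_r=r^{-n}\varphi(\cdot/r)$, and
\[
 A(r)=\int u\,D^2\varphi_r .
\]
Then $|A(r)|\le CQ(r)$, and $A(r)=D^2u(0)$ if $u$ is harmonic in $B_r$. Let $\psi\in C_c^\infty(B_1)$ be radial with $D\psi=X\varphi$. Since $-r\partial_r\varphi_r=r^{-n}(\Delta\psi)(\cdot/r)$, the equation gives
\begin{equation}\label{Aprime}
 -rA'(r)=\T\big[r^{-1}g(r\,\cdot)\big],\qquad \T[v]_{ij}:=\int v\cdot D(\partial_{ij}\psi).
\end{equation}
If $v$ is Lipschitz and homogeneous of degree one, integration by parts yields
\begin{equation}\label{T}
 \T[v]=\av_{\partial B_1}(\div v)\,(nX\otimes X-I).
\end{equation}

The gradient of the harmonic replacement of $u$ in $B_r$ is within $\epsilon U(r)$ of $Du$ in quadratic mean. By interpolation with \eqref{class}, it is within $C\epsilon^bU(r)$ of $Du$ uniformly in $B_{r/4}$, for some $b>0$. Taylor's formula for the replacement then gives, for $\theta\le\frac14$,
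\begin{equation}\label{taylor}
 \sup_{B_{\theta r}}|Du-Du(0)-A(\theta r)X|\le C(\theta^2+\epsilon^b)\,U(r).
\end{equation}
For a fixed small $\theta$ and all small $\epsilon$, it follows that $Q(\rho)\le|A(\rho)|+|Du(0)|/\rho+\frac12Q(\rho/\theta)$ when $\rho\le\theta R$. Take the supremum over $\rho\in[r,R]$ and use \eqref{Aprime}:
\begin{equation}\label{Qint}
 Q(r)\le CQ(R)+\frac{2|Du(0)|}r+C\int_r^R\|g\|_{L^\infty(B_\rho)}\frac{d\rho}{\rho^2}.
\end{equation}
By Gronwall's inequality,
\begin{equation}\label{gron}
 Q(r)\le C\Big(\frac Rr\Big)^{C\epsilon}\Big(Q(R)+\frac{|Du(0)|}r\Big).
\end{equation}

\begin{lemma}\label{aver}
Let $m\in C_c^\infty(\R)$. Let the scalar $w(\xi)$ and the matrix $B(\tau,X)$ be smooth and homogeneous of degree zero in $\xi\ne0$ and $X\ne0$, with $B$ compactly supported in $\tau$. Along a sequence $\epsilon\to0$, let $u=u_\epsilon$ satisfy \eqref{class}, with $C\epsilon$ in place of $\epsilon$, in a fixed ball $B_R$. Assume that $U(R)\le C$, that $|Du(0)|\le e^{-6/\epsilon}$, and that, uniformly in $B_R$,
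\[
 g=\epsilon\Big[m\Big(\epsilon\log\frac1{|Du|}\Big)w(Du)\,I+B\Big(\epsilon\log\frac1{|X|},X\Big)+o(1)\Big]Du .
\]
Write $r=Re^{-\tau/\epsilon}$. Then $Q(r)$ is bounded for $0\le\tau\le5$. Along a subsequence, $A(r)\to\mathbf A(\tau)$ uniformly on $[0,5]$ and $Q(r)\to|\mathbf A(\tau)|$ locally uniformly on $(0,5]$, where $\mathbf A$ is symmetric, traceless, and solves
\begin{equation}\label{ode}
 \mathbf A'=m(\tau)\,\T\big[w(\mathbf AX)\mathbf AX\big]+\T\big[B(\tau,X)\mathbf AX\big].
\end{equation}
\end{lemma}

\begin{proof}
The bound on $Q$ follows from \eqref{gron}. By \eqref{Aprime}, $dA/d\tau=\T[(\epsilon r)^{-1}g(r\,\cdot)]$ is bounded, so a subsequence of $A$ converges uniformly. By \eqref{taylor} with $\theta$ arbitrarily small, $r^{-1}Du(rX)\to\mathbf A(\tau)X$ uniformly in $B_1$, locally uniformly for $\tau\in(0,5]$. This gives the convergence of $Q$. The limit is divergence free, so $\mathbf A$ is traceless.

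Where $\mathbf AX\ne0$, both $\epsilon\log(1/|Du(rX)|)$ and $\epsilon\log(1/|rX|)$ tend to $\tau$. Where $\mathbf AX=0$, we have $(\epsilon r)^{-1}g(rX)\to0$. Dominated convergence in the integrated form of \eqref{Aprime} gives \eqref{ode}.
\end{proof}

The right side of \eqref{ode} is Lipschitz in $\mathbf A$, so solutions are determined by their initial values.

\subsection*{The field}

Let $A_0=\operatorname{diag}(1,-1,0,\dots,0)$, and let $\phi$ be the polar angle in the plane of the first two coordinates. Choose a smooth, even, $\frac\pi2$-periodic function $w_0(\phi)$, vanishing near $0$, such that $2w_0\cos4\phi$ has mean $\log2$.

For $j\ge1$, obtain $A_j$ by conjugating $A_0$ with a small nontrivial rotation of the $(X_2,X_3)$-plane, so that $|A_j-A_0|\le2^{-j-1}$. The ranges of $A_0$ and $A_j$ meet only along the first axis, near which $w_0$ vanishes. So there is a smooth, even function $w_j$ on $\R^n\setminus\{0\}$, homogeneous of degree zero, with $|w_j|\le\max|w_0|$, which equals $w_0$ on the range of $A_0$ and vanishes on the range of $A_j$. The divergence of $w_j(A_0X)A_0X$ is $-w_0'(\phi)\sin2\phi$. By \eqref{T},
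\begin{equation}\label{gain}
 \T[w_j(A_0X)A_0X]=(\log2)A_0,\qquad \T[w_j(A_jX)A_jX]=0 .
\end{equation}

Fix $0\le\chi\in C_c^\infty(0,1)$ with integral one, and let $m(\tau)=\chi(\tau-1)-\chi(\tau-3)$. Put $s_1=1$, $s_{j+1}=s_je^{-4/\epsilon_j}$, and
\begin{equation}\label{field}
 a_0(\xi)=\xi+\sum_{j\ge1}\epsilon_j\,m\Big(\epsilon_j\log\frac{s_j}{|\xi|}\Big)w_j(\xi)\,\xi,\qquad
 \mathcal B(X)=\sum_{j\ge1}\epsilon_jB_j\Big(\epsilon_j\log\frac{s_j}{|X|},X\Big).
\end{equation}
We shall choose $B_1,\epsilon_1,B_2,\epsilon_2,\dots$ in this order. Each $B_j$ will be as in Lemma \ref{aver}, even in $X$, supported in $0<\tau<4$, and will satisfy
\begin{equation}\label{Bj}
 |B_j|+|\partial_\tau B_j|+|X||D_XB_j|\le C2^{-j}.
\end{equation}
The $j$-th terms in \eqref{field} are supported in the shell between the radii $s_{j+1}$ and $s_j$. Every condition on $\epsilon_j$ will be an upper bound in terms of earlier choices. To begin with, we take $\epsilon_1$ small, $\epsilon_{j+1}\le\epsilon_j^2$, $\epsilon_j\log(1/s_j)\le1$, and each $\epsilon_j$ so small that $|\partial_\xi a-I|\le\min\{\epsilon_*,\frac12\}$ and $|\xi||D^2a_0|\le1$.

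The $j$-th term of $\mathcal B$ has modulus of continuity $C2^{-j}\epsilon_j\min\{1,t/s_{j+1}\}$. Its Dini integral is $C2^{-j}\epsilon_j(1+\log(1/s_{j+1}))\le C2^{-j}$. This proves (ii).

\subsection*{The frozen equation}

Let $h$ be $a_0$-harmonic, and let $U$, $Q$, $A$ refer to $h$. By \eqref{C1b}, $h$ satisfies \eqref{class}, with $\epsilon=C\epsilon_j$ if $U(R)\le s_j$. Put $s_0=\infty$ and $Z=\max\{Q,|A|\}\approx Q$. Let $r<R$ with $U(R)<\infty$.

\medskip
\noindent\emph{Claim 1. If $j\ge0$ and $s_{j+1}\le U(r)\le U(R)\le s_j$, then $Q(r)\le C(Q(R)+|Dh(0)|/r)$, with $C$ independent of $j$.}

For $j=0$ we use $|g|\le C\epsilon_1s_1$. The integral in \eqref{Qint} is then at most $C\epsilon_1Q(r)$ and can be absorbed. For $j\ge1$, let $r'=Re^{-5/\epsilon_j}$. If $r\ge r'$, use \eqref{gron}. If $r<r'$, then \eqref{gron} at $r'$ gives
\[
 U(r)\le U(r')\le Ce^{-5/\epsilon_j}s_j+C|Dh(0)|\le Ce^{-1/\epsilon_j}U(r)+C|Dh(0)| ,
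\]
so $U(r)\le C|Dh(0)|$.

\medskip
\noindent\emph{Claim 2. If $\epsilon_j$ is small enough, whatever the later choices, then $U(R)=s_j$, $U(r)=s_{j+1}$ and $|Dh(0)|\le s_{j+2}$ imply $Z(r)\le(1+2^{-j})Z(R)$.}

Otherwise take counterexamples with $\epsilon=\epsilon_j\to0$, normalized so that $R=s_j=1$. Lemma \ref{aver} applies with $w=w_j$ and $B=0$: the earlier terms of $a_0$ vanish, and the later ones contribute $o(1)$. We have $Z(r)>Z(1)\ge1$, so $Q(r)\ge c$. Since $U(e^{-5/\epsilon})\le Ce^{-5/\epsilon}<U(r)$, we also have $r>e^{-5/\epsilon}$, and so $Q(r)\le C$. As $Q(r)=e^{-4/\epsilon}/r$, it follows that $\epsilon\log(1/r)\to4$. Hence $Z(r)\to|\mathbf A(4)|$. With $B=0$, \eqref{ode} is a time change of an autonomous flow, and $\int_0^4m=0$. So $\mathbf A(4)=\mathbf A(0)$, and $\lim Z(r)\le\liminf Z(1)$. This is a contradiction.

\medskip

Now let $r<R$ be arbitrary with $0<U(r)\le U(R)<\infty$. Cut $[r,R]$ at radii where $U$ takes the values $s_j$. Apply Claim 1 on the outermost piece and on the two innermost pieces, and Claim 2 on all the others. Since $\prod(1+2^{-j})<\infty$, we obtain \eqref{adm} with $\alpha=1$.

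To deduce (i), let $|Dh|\le1$ in $B_1$, $X\in B_{1/2}$ and $t=|Dh(X)|>0$. By \eqref{adm} centered at $X$, $|Dh|\le Ct$ in $B_{t/2}(X)$. By \eqref{C1b}, $|Dh-Dh(X)|\le t/2$ in $B_{ct}(X)$. Since $|\xi||D^2a_0|\le1$, Schauder estimates for the linearized equation give $|D^2h(X)|\le C$. So $Dh$ is continuous and has bounded derivative off its zero set. It is therefore Lipschitz in $B_{1/2}$, with constant $C$.

\subsection*{The perturbed equation}

Let $a^{(j)}$ be the field obtained by keeping the first $j$ terms of both sums in \eqref{field}, and let $a^{(\infty)}=a$. Let $u_j$ solve $\div a^{(j)}(X,Du_j)=0$ in $B_1$ with the boundary values of $u_0=\frac12X\cdot A_0X$. By uniqueness, $u_j$ is even.

These functions satisfy \eqref{class} uniformly. Indeed, their harmonic replacements in balls $B_r$ are even, and so have zero gradient at $0$. Thus $E(\theta r)\le C(\theta+\epsilon_1\theta^{-n/2})E(r)$, and iteration gives $E(\rho)\le C(\rho/r)^{1/2}E(r)$. On the balls $B_{|X|/2}(X)$ the rescaled fields are uniformly Lipschitz in the space variable, so the H\"older gradient estimate holds there. Combining the two facts, for some fixed $\beta\le\frac12$,
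\[
 Du_j(0)=0,\qquad [Du_j]_{C^{0,\beta}(B_{r/2})}\le Cr^{-\beta}E(r).
\]
For finite $j$ we have $a^{(j)}(X,\xi)=\xi$ when $|X|,|\xi|\le s_{j+1}$, so $u_j$ is harmonic near $0$. Let $H_j=D^2u_j(0)$; in particular $H_0=A_0$. We arrange inductively that
\begin{equation}\label{ind}
 |2^{-j}H_j-A_0|\le2^{-j}.
\end{equation}

The term $B$ can steer \eqref{ode} in any direction. For symmetric traceless matrices $A\ne0$ and $P$, take
\[
 B(X)=|X|^{-6}(X\cdot AX)(X\cdot PX)\,X\otimes X .
\]
By \eqref{T},
\[
 \T[BAX]:P=n^2\av_{\partial B_1}(X\cdot AX)^2(X\cdot PX)^2\ge c|A|^2|P|^2 .
\]
So $P\mapsto\T[BAX]$ is invertible on symmetric traceless matrices. Any velocity $\dot A$ is thus produced by a matrix $B$ of size at most $C|\dot A|/|A|$, which is smooth in $A$ and linear in $\dot A$.

Given $H_{j-1}$, consider the following path on $[0,5]$.
\begin{itemize}
\item On $[0,1]$ it moves along the segment from $H_{j-1}$ to $2^{j-1}A_0$, with speed proportional to $\chi(\tau)$.
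\item On $[1,2]$ it solves \eqref{ode} with $w=w_j$ and $B=0$. By \eqref{gain}, it arrives at $2^jA_0$.
\item On $[2,3]$ it moves along the segment to $2^jA_j$, with speed proportional to $\chi(\tau-2)$.
\item On $[3,5]$ it stays at $2^jA_j$. By \eqref{gain}, this solves \eqref{ode} with $B=0$.
\end{itemize}
On the two segments $m=0$, and we let $B_j$ be the steering matrix just described. Elsewhere we set $B_j=0$. Both segments have length at most $C$ and stay at distance at least $c2^j$ from the origin, so \eqref{Bj} holds. The whole path solves \eqref{ode} with $w=w_j$ and $B=B_j$.

Let $\epsilon_j\to0$. By monotonicity, $\|Du_j-Du_{j-1}\|_{L^2(B_1)}\le C\epsilon_j$, so $u_j\to u_{j-1}$ in $C^1(B_{1/2})$. Fix $R<\min\{s_j,\frac12\}$ with $|Du_{j-1}|<s_j$ on $\overline B_R$. Then $u_{j-1}$ is harmonic in $B_R$. For small $\epsilon_j$, only the $j$-th terms of \eqref{field} act on $u_j$ in this ball. Since $\epsilon_j\log s_j\to0$, Lemma \ref{aver} applies to $u_j$, and $\mathbf A(0)=H_{j-1}$. By uniqueness, $\mathbf A$ is the path above. In the ball of radius $r=Re^{-5/\epsilon_j}$, both $|X|$ and $|Du_j|$ are at most $Cr<s_{j+1}$, so $u_j$ is harmonic there. Hence
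\[
 H_j=A(r)\longrightarrow\mathbf A(5)=2^jA_j ,
\]
and \eqref{ind} holds if $\epsilon_j$ is small.

By \eqref{ind}, once $\epsilon_j$ is fixed we can pick $\rho_j\le\rho_{j-1}/2$, starting from $\rho_0=\frac12$, such that $\osc_{B_{\rho_j}}u_j\ge2^{j-3}\rho_j^2$. Our last requirement on $\epsilon_j$ is that $|u_j-u_{j-1}|\le2^{-j}\rho_{j-1}^2$ in $B_{1/2}$. By monotonicity, $u_j\to u:=u_\infty$ in $H^1(B_1)$, and so $|u-u_j|\le\rho_j^2$ in $B_{1/2}$. Therefore $Du(0)=0$ and
\[
 \rho_j^{-2}\osc_{B_{\rho_j}}u\ge2^{j-3}-2\longrightarrow\infty .
\]
This is (iii), and Theorem \ref{counter} is proved. \qed

\begin{thebibliography}{99}

\bibitem{AN} G. Alessandrini and V. Nesi, \emph{Beltrami operators, non-symmetric elliptic equations and quantitative Jacobian bounds}, Ann. Acad. Sci. Fenn. Math. 34 (2009).

\bibitem{ATU1} D. J. Ara\'ujo, E. V. Teixeira and J. M. Urbano, \emph{A proof of the $C^{p'}$-regularity conjecture in the plane}, Adv. Math. 316 (2017).

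\bibitem{ATU2} D. J. Ara\'ujo, E. V. Teixeira and J. M. Urbano, \emph{Towards the $C^{p'}$-regularity conjecture in higher dimensions}, Int. Math. Res. Not. (2018), no. 20.

\bibitem{AZ} D. J. Ara\'ujo and L. Zhang, \emph{Optimal $C^{1,\alpha}$ estimates for a class of elliptic quasilinear equations}, Commun. Contemp. Math. 22 (2020).

\bibitem{Ar} G. Aronsson, \emph{Representation of a $p$-harmonic function near a critical point in the plane}, Manuscripta Math. 66 (1989).

\bibitem{AIM} K. Astala, T. Iwaniec and G. Martin, \emph{Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane}, Princeton University Press, 2009.

\bibitem{AJ} K. Astala and J. J\"a\"askel\"ainen, \emph{Homeomorphic solutions to reduced Beltrami equations}, Ann. Acad. Sci. Fenn. Math. 34 (2009).

\bibitem{Be} L. Bers, \emph{Local behavior of solutions of general linear elliptic equations}, Comm. Pure Appl. Math. 8 (1955).

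\bibitem{BI} B. Bojarski and T. Iwaniec, \emph{$p$-harmonic equation and quasiregular mappings}, Banach Center Publ. 19 (1987).

\bibitem{DP} D. Danielli and A. Petrosyan, \emph{Full regularity of the free boundary in a Bernoulli-type problem in two dimensions}, Math. Res. Lett. 13 (2006).

\bibitem{DiB} E. DiBenedetto, \emph{$C^{1+\alpha}$ local regularity of weak solutions of degenerate elliptic equations}, Nonlinear Anal. 7 (1983).

\bibitem{IM} T. Iwaniec and J. J. Manfredi, \emph{Regularity of $p$-harmonic functions on the plane}, Rev. Mat. Iberoamericana 5 (1989).

\bibitem{KM} T. Kuusi and G. Mingione, \emph{Guide to nonlinear potential estimates}, Bull. Math. Sci. 4 (2014).

\bibitem{Li} G. M. Lieberman, \emph{Boundary regularity for solutions of degenerate elliptic equations}, Nonlinear Anal. 12 (1988).

\bibitem{MWZ} D. Ma, P. Wang and H. Zhu, \emph{The $C^{p'}$-regularity conjecture and the strict H\"older exponent gap}, arXiv:2612.14421.

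\bibitem{MSTU} J. J. Manfredi, A. Sobral, E. V. Teixeira and J. M. Urbano, \emph{Higher-order estimates for $p$-harmonic functions in the plane}, arXiv:2611.24842.

\bibitem{MM} V. Maz'ya and R. McOwen, \emph{Differentiability of solutions to second-order elliptic equations via dynamical systems}, J. Differential Equations 250 (2011).

\bibitem{Se} J. Serrin, \emph{Local behavior of solutions of quasi-linear equations}, Acta Math. 111 (1964).

\bibitem{near2} \emph{Sharp regularity of $p$-harmonic functions near $p=2$}, preprint, arXiv:2612.13058.

\bibitem{ST} A. Sobral and E. V. Teixeira, \emph{Endpoint differentiability moduli for fully nonlinear elliptic equations}, arXiv:2609.16326.

\bibitem{T14} E. V. Teixeira, \emph{Regularity for quasilinear equations on degenerate singular sets}, Math. Ann. 358 (2014).

\bibitem{T22} E. V. Teixeira, \emph{On the critical point regularity for degenerate diffusive equations}, Arch. Ration. Mech. Anal. 244 (2022).

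\bibitem{To} P. Tolksdorf, \emph{Regularity for a more general class of quasilinear elliptic equations}, J. Differential Equations 51 (1984).

\end{thebibliography}

\end{document}
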